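\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}

\title{Adams inequalities of Adimurthi--Druet type in every order: nonexistence of extremals and sharp thresholds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\Omega\subset\RR^n$ be a smooth bounded domain containing the origin. Let $1\le m<n$, $p=n/m$, $q=p/(p-1)$, $0\le\beta<n$ and $1<r<\infty$, and let $\gamma$ be the best exponent in the singular Adams inequality. We prove that
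\[
\sup_{u\in W_0^{m,p}(\Omega),\ \|\nabla^mu\|_p=1}\int_\Omega
\frac{\exp\big(\gamma|u|^q(1+\alpha\|u\|_r^p)^{q-1}\big)}{|x|^\beta}\,dx
\]
is finite for $0\le\alpha<\lambda$, where $\lambda$ is the corresponding first eigenvalue, and that the sign of $n-2m$ governs its attainment. If $n\le2m$, there is no extremal for $\alpha$ close to $\lambda$, provided that $\beta=0$ or that some first eigenfunction is nonzero at the origin. If $n>2m$, there is an extremal for every $\alpha<\lambda$.

When $n=2m$ and $r=2$, we also determine when the inequality holds at $\alpha=\lambda$. If moreover $\Omega$ is a ball and $\beta=0$, a single threshold $\alpha^*\in(0,\lambda)$ separates existence from nonexistence. The proofs compare a concentrating function with the functions obtained by lengthening or shortening its neck.
\end{abstract}

\section{Introduction and main results}

Throughout the paper $1\le m<n$ are integers, $\Omega\subset\RR^n$ is a smooth bounded domain with $0\in\Omega$, and
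\[
p=\frac nm,\qquad q=\frac n{n-m}.
\]
We write $\nabla^m=\Delta^{m/2}$ for even $m$ and $\nabla^m=\nabla\Delta^{(m-1)/2}$ for odd $m$. Functions in $W_0^{m,p}(\Omega)$ can be unbounded, but they are exponentially integrable.

\subsection{Trudinger--Moser and Adams inequalities and their improvements}

By the theorems of Trudinger \cite{Tr}, Moser \cite{Mo} and Adams \cite{Ad}, there is an explicit constant $\alpha(n,m)$ such that
\[
\sup_{u\in W_0^{m,p}(\Omega),\ \|\nabla^mu\|_p\le1}\int_\Omega e^{\alpha|u|^q}dx<\infty
\quad\text{if and only if}\quad\alpha\le\alpha(n,m).
\]
Extremals were found by Carleson and Chang \cite{CC}, Flucher \cite{Fl} and Lin \cite{Lin} for $m=1$, and by Lu and Yang \cite{LY} and DelaTorre and Mancini \cite{DM} for $n=2m$. See \cite{OM} for estimates of the concentration level in other dimensions, and \cite{LS} for a dual approach to Moser's inequality.

Adimurthi and Druet \cite{AD} showed that in the plane the exponent $4\pi u^2$ can be raised to $4\pi u^2(1+\alpha\|u\|_2^2)$, as long as $\alpha$ is less than the first Dirichlet eigenvalue. Extremals exist for small $\alpha$ (see \cite{LY2}). Mancini and Thizy \cite{MT} proved, by a refined blow-up analysis, that they do not exist when $\alpha$ is near the eigenvalue. The picture is different for $m=1$ and $n\ge3$, where Yang \cite{Ya} obtained extremals in the whole range of $\alpha$. Tintarev \cite{Ti} introduced a stronger inequality, in which the perturbation is subtracted from the energy. Its extremals in higher order are studied in \cite{Ng,DM}.

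\subsection{Higher order and singular versions}

For $0\le\beta<n$ put
\[
\gamma=\alpha(n,m)\Big(1-\frac\beta n\Big).
\]
This is the best exponent for the weight $|x|^{-\beta}$, by Adimurthi and Sandeep \cite{AS} for $m=1$ and by Lam and Lu \cite{LL} in general. For $(n,m)=(4,2)$, inequalities of Adimurthi--Druet type with a polynomial perturbation were proved by Lu and Yang \cite{LY} for $\beta=0$, and recently by Wang and Zhu \cite{WZ} for $\beta>0$. Both papers obtain extremals when the perturbation is small. Wang and Zhu also observed that the usual proof of divergence at the eigenvalue breaks down if all first eigenfunctions vanish at the origin.

Three questions arise. For which perturbations does the inequality hold? In which orders and dimensions do extremals disappear as the perturbation grows? When they do, is there a sharp threshold?

\subsection{Main results}

Fix $1<r<\infty$ and let
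\[
\lambda=\inf_{0\ne u\in W_0^{m,p}(\Omega)}\frac{\|\nabla^mu\|_p^p}{\|u\|_r^p}.
\]
The minimizers are called first eigenfunctions. They are continuous in $\Omega$ (see Section 2). We use the condition
\begin{equation}\tag{N}\label{N}
\beta=0,\quad\text{or some first eigenfunction does not vanish at }0.
\end{equation}
For a polynomial $Q(t)=1+a_1t+\dots+a_kt^k$ with nonnegative coefficients, set
\[
S_Q=\sup_{u\in W_0^{m,p}(\Omega),\ \|\nabla^mu\|_p=1}\int_\Omega
\frac{\exp\big(\gamma|u|^q\,Q(\|u\|_r^p)^{q-1}\big)}{|x|^\beta}\,dx .
\]
We call $Q$ \emph{admissible} if $a_1<\lambda$ and
\begin{equation}\label{adm}
(1-\lambda t)Q(t)<1\qquad\text{for }0<t\le1/\lambda .
\end{equation}
The polynomials of \cite{LY,WZ}, for which $a_1<\lambda$ and $a_{i+1}\le\lambda a_i$, are admissible.

\begin{theorem}[Range of validity]\label{T1}
\begin{enumerate}
\item[(i)] If $Q$ is admissible, then $S_Q<\infty$.
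\item[(ii)] If \eqref{N} holds and $Q$ is not admissible, then $S_Q=\infty$.
\item[(iii)] If \eqref{N} fails, $n=2m$ and $r=2$, then $S_Q<\infty$ if and only if $(1-\lambda t)Q(t)\le1$ on $[0,1/\lambda]$.
\end{enumerate}
\end{theorem}

Part (iii) settles the endpoint case left open in \cite{WZ}. Under its hypotheses the inequality holds, for instance, with $Q(t)=1+\lambda t$. Our principal result is the following.

\begin{theorem}[Nonexistence]\label{T2}
Let $n\le2m$ and assume \eqref{N}. Fix $a_2,\dots,a_k\ge0$ and put $Q_\alpha(t)=1+\alpha t+a_2t^2+\dots+a_kt^k$. Suppose that $a_2<\lambda^2$ and that $Q_\lambda$ satisfies \eqref{adm}. Then $S_{Q_\alpha}$ is not attained for any $\alpha<\lambda$ sufficiently close to $\lambda$.
\end{theorem}

The next theorem shows that the restrictions on the dimension and on $a_2$ are needed.

\begin{theorem}[Existence]\label{T3}
There is $\eps_0=\eps_0(\Omega,m,\beta,r)>0$ such that, for admissible $Q$, the supremum $S_Q$ is attained in each of the following cases:
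\[
\text{\rm(a) } n>2m;\qquad\text{\rm(b) } a_2\ge a_1^2;\qquad\text{\rm(c) } a_1\le\eps_0 .
\]
\end{theorem}

\begin{corollary}\label{C1}
Assume \eqref{N} and let $Q(t)=1+\alpha t$. Then $S_Q<\infty$ if and only if $\alpha<\lambda$. An extremal exists for every $\alpha\in[0,\lambda)$ if and only if $n>2m$.
\end{corollary}

In particular, the smallness assumptions in the existence theorems of \cite{LY,WZ} cannot be dropped. On balls the transition takes place exactly once.

\begin{theorem}[Sharp threshold]\label{T4}
Let $\Omega$ be a ball, $n=2m$, $r=2$, $\beta=0$ and $Q(t)=1+\alpha t$. There is $\alpha^*\in(0,\lambda)$ such that $S_Q$ is attained for $0\le\alpha<\alpha^*$ and is not attained for $\alpha^*<\alpha<\lambda$. In the second range $S_Q=|\Omega|+\Lambda(\alpha/\gamma)$, where $\Lambda$ is given in terms of a Green function by \eqref{Lam}.
\end{theorem}

\begin{remark}
For $(n,m,\beta,r)=(2,1,0,2)$ and linear $Q$, Theorem \ref{T2} is the theorem of \cite{MT}. We know of no earlier result of this kind for $m\ge2$, and Theorem \ref{T4} appears to be new even for the disc. We do not decide attainment at $\alpha=\alpha^*$, nor whether the threshold is sharp on general domains.
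\end{remark}

The dichotomy has a simple explanation. Suppose that a function concentrates and that its exponent reaches the height $L$. Compared with the limit $L\to\infty$, the functional gains a term of order $L^{-1/(p-1)}$ away from the concentration point and a term of order $L^{-1}$ near it. It loses the proportion $(q-1)(a_1^2-a_2)M^2/L$, where $M$ measures the size of the function away from the concentration point. If $p>2$, the first gain dominates. If $p\le2$, the loss dominates as $a_1\to\lambda$, because then $M\to\infty$.

To turn this into a proof we need estimates that are uniform as $a_1\to\lambda$. We obtain them without a limiting equation, by controlling the deficit in Young's inequality between $\nabla^mu$ and the Riesz kernel. This is a quantitative form of the argument of Adams and Garsia in \cite{Ad}. We then cut the function along two annuli on which the deficit is small, and reconnect the pieces by a logarithmic neck. A longer neck gives nonexistence and a shorter one gives existence.

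Section 2 contains the notation and the divergence results, and Section 3 a compactness lemma. In Section 4 we describe concentrating sequences and prove Theorem \ref{T1}. Sections 5, 6 and 7 contain the proofs of Theorems \ref{T2}, \ref{T3} and \ref{T4}.

\section{Preliminaries and the sharpness of the inequality}

After a dilation we may assume that $\operatorname{diam}\Omega<1$. Functions in $X=W_0^{m,p}(\Omega)$ are extended by zero. Positive constants $c,C$ may change from line to line, and $\asymp$ denotes two-sided comparison. Put
\begin{gather*}
N=n-\beta,\qquad d\mu=|x|^{-\beta}dx,\qquad R_s=e^{-s/N},\qquad P=\gamma^{-1/q}\nabla^m,\\
E(v)=\|Pv\|_p^p,\qquad M(v)=\gamma^{-p/q}\|v\|_r^p,\qquad T_a=E-aM,\qquad \cE=\frac{E}{Q(M/E)} .
\end{gather*}
Then $E\ge\lambda M$ and
\[
S_Q=\sup_{0\ne v\in X}J(v),\qquad J(v)=\int_\Omega\exp\big(|v|^q/\cE(v)^{q-1}\big)\,d\mu .
\]
The functional $J$ is unchanged when $v$ is multiplied by a nonzero constant. For a sequence $Q_j$ we write $\cE_j$ and $J_j$. We shall often use
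\begin{gather}
|v|^q/L^{q-1}\ge qv-(q-1)L\qquad(L>0),\label{young}\\
\cE=T_{a_1}+(a_1^2-a_2)\frac{M^2}E+O\Big(\frac{M^3}{E^2}\Big).\label{exp}
\end{gather}
The remainder in \eqref{exp} is uniform over admissible $Q$, since \eqref{adm} gives $a_i\le2(2\lambda)^i$.

By \cite[Lemma 2]{Ad}, every $v\in X$ satisfies $v=K*Pv$ a.e.\ in $\RR^n$. Here $K(y)$ is a multiple of $|y|^{m-n}$ for even $m$ and of $|y|^{m-n-1}y$ for odd $m$, and
\[
\int_{R_s<|y|<1}|K|^q\,dy=s .
\]
If $h\in L^p$ has compact support, then $K*h\in W^{m,p}_{\rm loc}$ by the Calder\'on--Zygmund estimates. Moreover $P(K*h)=h$, provided that $h$ is curl-free when $m$ is odd. The potential inequality of \cite{Ad,LL} reads
\begin{equation}\label{adams}
\int_\Omega\exp\big((|K|*|h|)^q\big)d\mu\le C\qquad\text{if }\|h\|_p\le1\text{ and }h=0\text{ outside }\Omega .
\end{equation}
We have $\mu(B_\rho(x))\asymp\rho^n(\rho+|x|)^{-\beta}$. The unweighted case of \eqref{adams} on balls, scaling and H\"older's inequality give
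\begin{equation}\label{trud}
\int_B\exp\big(c(|K|*|h|)^q/\|h\|_p^q\big)d\mu\le C\mu(B)
\end{equation}
for every ball $B$ and every $h$ supported in $4B$. Splitting $Pv$ into a bounded and a small part shows that $e^{C|v|^q}\in L^1(\Omega,\mu)$ for all $v\in X$ and all $C$.

Let $\|\cdot\|_{p,\infty}$ be the weak $L^p$ norm. If $h$ is supported in a ball of radius $\rho\le2$, then Young's convolution inequality gives, for each $s<\infty$,
\begin{equation}\label{weak}
\|h\|_1\le C\rho^{n-m}\|h\|_{p,\infty},\qquad
\|K*h\|_{L^s(\Omega)}\le C_s\rho^{c_s}\|h\|_{p,\infty}.
\end{equation}
By H\"older's inequality the second bound also holds in $L^s(\Omega,\mu)$.

For scalars or vectors $\xi,k$, put $k^*=|k|^{q-2}k$ and
\begin{equation}\label{D}
D(\xi,k)=(q-1)|\xi|^p-qk\cdot\xi+|k|^q\asymp\big(|k^*|+|\xi-k^*|\big)^{p-2}|\xi-k^*|^2 .
\end{equation}
This is the deficit in Young's inequality, and the comparison is the standard convexity estimate for $|\xi|^p$. In particular $|\xi|^p\le C(|k|^q+D(\xi,k))$. Note that $|K(y)^*|$ is a multiple of $|y|^{-m}$.

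Let $\phi$ be a first eigenfunction. The right side of its Euler--Lagrange equation is a multiple of $|\phi|^{r-2}\phi$, which lies in every $L^s$, $s<\infty$. For even $m$, linear elliptic regularity shows that $|P\phi|^{p-2}P\phi$ is locally bounded. For odd $m$ it shows that the $p$-Laplacian of $\Delta^{(m-1)/2}\phi$ lies in every $L^s_{\rm loc}$, so this function is $C^1$ by \cite{DB}. In both cases $P\phi\in L^\infty_{\rm loc}(\Omega)$, and $\phi=K*P\phi$ is continuous in $\Omega$.

\begin{proposition}\label{div}
We have $S_Q=\infty$ if $(1-\lambda t_0)Q(t_0)>1$ for some $t_0\in(0,1/\lambda)$. The same is true if \eqref{N} holds and $Q$ is not admissible.
\end{proposition}

\begin{proof}
As in \cite{AD,LY,WZ}, we add an eigenfunction to a concentrating logarithm. Choose a first eigenfunction with $M(\phi)=1$ and a point $x_0\in\Omega$, with $x_0=0$ if $\beta>0$. Under \eqref{N} we arrange that $\phi(x_0)>0$. Let $\xi:\RR\to[0,1]$ be smooth, equal to $0$ on $(-\infty,1/2]$ and to $1$ on $[1,\infty)$. For large $t$ and $L\ge2$ put $\rho=t^{-1/m}$ and
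\[
w(y)=\int_0^{N\log(\rho/|y-x_0|)}\xi(s)\xi(L-s)\,ds,\qquad v=t\phi+w .
\]
Then $w\ge0$ is supported in $B_\rho(x_0)$, $w\ge L-2$ on $B_{\rho R_L}(x_0)$, $\|w\|_r\le C$ and $|Pw|\le C|y-x_0|^{-m}$. On the annulus $\rho R_{L-1}<|y-x_0|<\rho R_1$ we have $Pw=c'K(x_0-y)^*$ for a constant $c'$. The identity $w(x_0)=K*Pw(x_0)$ forces $c'=1$ when $L\to\infty$. Hence $E(w)=L+O(1)$. Since $\int(t|Pw|^{p-1}+t^{p-1}|Pw|)\le C$, we get
\[
E(v)=\lambda t^p+L+O(1),\qquad M(v)=t^p+O(t^{p-1}).
\]
If $\phi(x_0)>0$, then $M(v)\ge t^p$, so $T_\lambda(v)\le L+C$. Integrating \eqref{young} in the exponent over $B_{\rho R_L}(x_0)$ gives
\begin{equation}\label{low}
\log J(v)\ge(q-1)(L-\cE(v))+qt\inf_{B_\rho(x_0)}\phi-C\log t .
\end{equation}

Suppose that $a_1=\lambda$ and $\phi(x_0)>0$. By \eqref{exp}, the right side of \eqref{low} tends to infinity when first $L\to\infty$ and then $t\to\infty$.

In all remaining cases there is $t_0\in(0,1/\lambda)$ with $\vartheta=(1-\lambda t_0)Q(t_0)\ge1$. By continuity, for large $t$ we can choose $L$ with $M(v)/E(v)=t_0$. Then $L\asymp t^p$ and $\cE(v)=T_\lambda(v)/\vartheta$. If $\vartheta>1$, then $L-\cE(v)\ge ct^p$. If $\phi(x_0)>0$, then $L-\cE(v)\ge-C$. In either case $J(v)\to\infty$ by \eqref{low}.
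\end{proof}

\section{A concentration--compactness lemma}

The following is a version of Lions' principle \cite{Li}.

\begin{lemma}\label{lions}
If $u_j\rightharpoonup u$ in $X$ and $\limsup E(u_j)-E(u)<1$, then $\int_\Omega e^{|u_j|^q}d\mu\to\int_\Omega e^{|u|^q}d\mu$.
\end{lemma}

\begin{proof}
Along a subsequence $|Pu_j|^pdx$ converges to a measure $\nu\ge|Pu|^pdx$, and every atom of $\nu$ has mass less than $1$. Cover $\overline\Omega$ by finitely many balls $B$ with $\nu(\overline{2B})<1$. On $B$ we have $|u_j|\le|K|*(|Pu_j|1_{2B})+C$. By \eqref{adams}, $e^{|u_j|^q}$ is bounded in $L^s(\Omega,\mu)$ for some $s>1$, and Vitali's theorem applies.
\end{proof}

\begin{corollary}\label{alt}
Let $Q_j\to Q$ uniformly on $[0,1/\lambda]$, where $Q$ satisfies \eqref{adm}, and let $\cE_j(u_j)=1$. Along a subsequence, either $M(u_j)\to0$, or $\lim J_j(u_j)\le J(u)<\infty$ for some $u\in X\setminus\{0\}$.
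\end{corollary}

\begin{proof}
We have $E(u_j)\le Q_j(1/\lambda)\le C$. Suppose that $u_j\rightharpoonup u\ne0$ and $E(u_j)\to E_\infty$. With $t=M(u)/E_\infty>0$ we have $E_\infty=Q(t)$. Hence $E_\infty-E(u)\le(1-\lambda t)Q(t)<1$, and Lemma \ref{lions} applies. Finally $\cE(u)\le1$, because $E/Q(M/E)$ increases with $E$.
\end{proof}

\section{Asymptotic behavior of concentrating sequences}

In this section we study sequences $u_j\in X$ such that
\begin{equation}\label{H}
\begin{gathered}
M(u_j)\to0,\qquad E(u_j)\le1+\alpha_jM(u_j),\qquad\alpha_j\to\alpha\le\lambda,\\
\liminf\int_\Omega(e^{|u_j|^q}-1)\,d\mu>0 .
\end{gathered}
\end{equation}
If the $Q_j$ are admissible, $\cE_j(u_j)=1$ and $M(u_j)\to0$, then by \eqref{exp} the energy bound holds with $\alpha_j=Q_j'(0)+o(1)$. We suppress the index $j$ on all derived objects. Constants may depend on the sequence but not on $j$.

\begin{proposition}\label{str}
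Assume \eqref{H}. Along a subsequence there are numbers $L\to\infty$ and $\kappa\ge1$, points $x_0\in\Omega$ (with $x_0=0$ if $\beta>0$), a choice of signs and a constant $C_*$ with the following properties. Put
\[
v=\pm L^{1/p}u_j,\quad f=Pv,\quad M=M(v)=o(L),\quad\Theta=1+M,\quad\rho_*=e^{C_*\kappa}R_L .
\]
One of two alternatives holds:
\begin{enumerate}
\item[(A)] $M$ and $\kappa$ are bounded.
\item[(B)] $M\to\infty$, $\kappa=o(M)$, $\alpha=\lambda$, and $v/M^{1/p}$ converges in $L^r$ to a first eigenfunction.
\end{enumerate}
In both cases $\int_\Omega e^{|u_j|^q}d\mu\le Ce^{C\kappa}$, $\dist(x_0,\partial\Omega)\ge e^{-C\Theta}$, and
\begin{equation}\label{def}
\|f\|_{p,\infty}^p+\int_{B_{\rho_*}(x_0)}|f|^p+\int_{\rho_*<|y-x_0|<1}D\big(f(y),K(x_0-y)\big)\,dy\le C\Theta .
\end{equation}
Write $I(F)=\int_Fe^{qv-(q-1)L}d\mu$. For $\rho_*\le\rho\le R_{L/2}$,
\begin{equation}\label{upper}
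\int_\Omega e^{|u_j|^q}d\mu\le\mu(\Omega)+e^{C\kappa^2/L}I(B_\rho(x_0))
+\Big(\frac{\rho_*}\rho\Big)^c+\frac CL+C\Big(\frac\Theta L\Big)^{q-1}.
\end{equation}
In case (A) there are also sets $F_1,F_2\subset B_{CR_L}(x_0)$ such that
\begin{equation}\label{two}
I(F_1)\ge c,\qquad I(F_2)\ge c,\qquad\inf_{F_1}v\ge\sup_{F_2}v+4 .
\end{equation}
\end{proposition}

\begin{proof}
Fix $\eps>0$ so small that
\begin{equation}\label{epsi}
(1+\eps)^{q+1}2^{1-q}<1,\qquad\tfrac32(1-3^{-q})(1-2\eps)>1 .
\end{equation}

\emph{Step 1: the height.} Put $\Phi(s)=e^s\mu\{|u_j|^q>s\}$, so that $\int(e^{|u_j|^q}-1)d\mu=\int_0^\infty\Phi$. Each $\Phi$ is bounded. Since $u_j\to0$ in measure, $\Phi\to0$ locally uniformly on $(0,\infty)$. By \eqref{H} and dominated convergence, the set $\mathcal L=\{s\ge1:\Phi(s)\ge s^{-2}\}$ is nonempty for large $j$, and $\inf\mathcal L\to\infty$. Choose $L\in\mathcal L$ with $2\Phi(L)\ge\sup_{\mathcal L}\Phi$. Then
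\begin{equation}\label{max}
\Phi(s)\le4\Phi(L)\qquad\text{for }s\ge L/2 .
\end{equation}
Put
\[
\tau=1+\log_+\frac1{\Phi(L)}\le1+2\log L,\qquad\rho_0=R_{L+\tau}.
\]
Note that $|u_j|^q=|v|^q/L^{q-1}$. Choose the sign so that $A=\{v>L\}$ has $\mu(A)\ge e^{-L-\tau}$. Then $|A|\ge c\mu(A)^{n/N}\ge c\rho_0^n$.

\emph{Step 2: the center.} For $x\in\Omega$ let $k_x(y)=K(x-y)1_{\{\rho_0<|x-y|<1\}}$, and put
\[
V(x)=\int k_x\cdot f,\qquad b(x)=\int_{\RR^n}D(f,k_x).
\]
Since $\int|k_x|^q=L+\tau$,
\begin{equation}\label{id}
b(x)+q(V(x)-L)=(q-1)(E(v)-L)+\tau\le(q-1)\alpha_jM+\tau .
\end{equation}
Split $f-k_x^*$ according to whether its modulus exceeds $\eps|k_x^*|$. By \eqref{D} this gives
\begin{equation}\label{split}
f=k_x^*+f'+f'',\qquad|f'|\le\eps|k_x^*|,\qquad|f''|^p\le CD(f,k_x).
\end{equation}

Let $b_0=\inf_\Omega b$. Applying \eqref{split} at a point where $b\le b_0+1$, we get $|f|\le C\rho_0^{-m}+h$ with $\|h\|_p^p\le C(1+b_0)$. Therefore $|v-V|\le C+(|K|1_{B_{\rho_0}})*h$ a.e.\ in $\Omega$. The last convolution has $L^p$ norm at most $C\rho_0^m\|h\|_p\le C|A|^{1/p}\|h\|_p$. Hence there is $x\in A$ with
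\begin{equation}\label{V}
V(x)\ge L-C(1+b(x))^{1/p}.
\end{equation}
Fix this $x$, write $k,V,b$ for $k_x,V(x),b(x)$, and use \eqref{split} at $x$ from now on. Put
\[
b_1=\int_{B_{R_{L/4}}(x)}D(f,k),\qquad\kappa=\tau+b_1+|V-L| .
\]
By \eqref{id}, \eqref{split} and \eqref{V},
\begin{equation}\label{crude}
b+\kappa\le C(\tau+M)=o(L),\qquad\|f\|_{p,\infty}^p\le C(1+b).
\end{equation}

\emph{Step 3: if $M/\tau\to\infty$, then (B) holds.} In this case $b\le CM$. We may assume that $x\to x_\infty$ and that $f''/M^{1/p}\rightharpoonup g$ in $L^p$. The functions $k^*+f'$ are bounded in weak $L^p$. Hence $v/M^{1/p}\to z=K*g$ in $L^r_{\rm loc}(\RR^n)$, and $Pz=g$. The function $z$ lies in $W^{m,p}(\RR^n)$ and vanishes outside $\Omega$. Thus $z\in X$ and $M(z)=1$.

Outside any fixed ball centered at $x_\infty$, the functions $k$ are eventually bounded and $f/M^{1/p}\rightharpoonup g$ in $L^p$. Using lower semicontinuity and then shrinking the ball, we obtain
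\[
\liminf\frac{b-b_1}M\ge(q-1)E(z)\ge(q-1)\lambda .
\]
Also $V-L\ge-o(M)$ by \eqref{V}. Now \eqref{id} forces $E(z)=\lambda=\alpha$ and $\kappa=o(M)$.

\emph{Step 4: away from the center.} Let $U=B_{R_{L/2}}(x)$. For $y\in\Omega\setminus U$ put $t(y)=N\log(1/|y-x|)\le L/2$. Splitting the convolution at distance $2|y-x|$ from $x$ shows that $|K|*|k^*|\le t+C$. Hence
\[
|u_j|^q\le(1+\eps)^{q+1}2^{1-q}\,t+CL^{1-q}\big(1+(|K|*|f''|)^q\big)\quad\text{on }\Omega\setminus U .
\]
For $\vartheta<1$ the integral $\int_\Omega e^{\vartheta t}d\mu$ is bounded uniformly in $x$. Moreover $\|f''\|_p^p=o(L)$. By \eqref{epsi} and \eqref{trud}, $e^{|u_j|^q}$ is therefore bounded in $L^s(\Omega\setminus U,\mu)$ for some $s>1$. The inequality $e^a-1\le ae^a$, H\"older's inequality, \eqref{weak} and \eqref{crude} give
\begin{equation}\label{out}
\int_{\Omega\setminus U}(e^{|u_j|^q}-1)\,d\mu\le C\Big(\frac{1+b}L\Big)^{q-1}\to0 .
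\end{equation}
In particular $\int_Ue^{|u_j|^q}d\mu\ge c$.

\emph{Step 5: near the center.} Let $B_i$ denote the ball of radius $2^i\rho_0$ about $x$, and put $A_0=B_0$ and $A_i=B_i\setminus B_{i-1}$. On each $A_i$ that meets $U$, define
\[
\sigma(y)=N\log_+\frac{|y-x|}{\rho_0},\qquad Y=c\,\kappa^{1-q}\big(|K|*(|f''|1_{4B_i})\big)^q .
\]
Since $\int_{4B_i}|f''|^p\le C\kappa$, by \eqref{trud} we can fix $c$ so that $\int_{A_i}e^Yd\mu\le C\mu(B_i)$. We claim that
\begin{equation}\label{prof}
|v-L+\sigma|\le2\eps\sigma+C\kappa+C\kappa^{1/p}Y^{1/q}\qquad\text{a.e.\ in }U .
\end{equation}
For $y\in U$ put $\rho=\max\{|y-x|,\rho_0\}$ and $W=B_{4\rho}(x)$. Then
\[
v(y)-V=\int_{\Omega\setminus W}\big(K(y-z)-K(x-z)\big)\cdot f\,dz-\int_Wk\cdot f+\int_WK(y-z)\cdot f\,dz .
\]
Insert \eqref{split} in each term. The first kernel is at most $C\rho|z-x|^{m-n-1}$, so the first integral is $O(1+b_1^{1/p}+R_{L/4}b^{1/p})=O(\kappa)$. Since $\int_W|k|^q=\sigma+O(1)$,
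\[
\Big|\int_Wk\cdot f-\sigma\Big|\le\eps\sigma+C(1+\sigma)^{1/q}\kappa^{1/p}\le2\eps\sigma+C\kappa .
\]
The third integral has modulus at most $C+C\kappa^{1/p}Y^{1/q}$. This proves \eqref{prof}.

Thus $|v|\le a+(C'\kappa)^{1/p}(Y/2)^{1/q}$, where $a=L-(1-2\eps)\sigma+C\kappa$. H\"older's inequality for sums of two terms yields
\[
|u_j|^q\le\frac{a^q}{(L-C'\kappa)^{q-1}}+\frac Y2
\le L\Big(1-(1-2\eps)\frac\sigma L\Big)^q+C\kappa+\frac Y2 .
\]
Here $\sigma\le2L/3$, and $(1-t)^q\le1-\frac32(1-3^{-q})t$ on $[0,2/3]$. By \eqref{epsi} there is $c_1\in(0,1/2)$ such that
\begin{equation}\label{pt}
|u_j|^q\le L-(1+2c_1)\sigma+C\kappa+Y/2\qquad\text{in }U .
\end{equation}
On $A_i$ we have $\mu(B_i)\le Ce^{\sigma-L}$. Summing over $i$ gives
\begin{equation}\label{mom}
\int_Ue^{|u_j|^q+c_1(\sigma+Y)}d\mu\le e^{C\kappa}.
\end{equation}
Together with \eqref{out}, this proves that $\int_\Omega e^{|u_j|^q}d\mu\le Ce^{C\kappa}$.

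If $\beta>0$, we also have $\mu(B_i)\le Ce^{\sigma-L}(2^i\rho_0/|x|)^{c_2}$ on $A_i$, where $c_2=\min\{\beta,c_1N\}$. Then \eqref{pt} gives $c\le\int_Ue^{|u_j|^q}d\mu\le e^{C\kappa}(\rho_0/|x|)^{c_2}$. Set $x_0=0$ if $\beta>0$, and $x_0=x$ otherwise. In both cases
\begin{equation}\label{near}
|x-x_0|\le e^{C\kappa}\rho_0 .
\end{equation}

\emph{Step 6: if $M\le C\tau$, then (A) holds.} Let $G=\{y\in U:\sigma+Y\le C_1\kappa\}$. By \eqref{mom} we can fix $C_1\ge1$ so large that
\begin{equation}\label{tail}
\int_{U\setminus G}(\sigma+Y)^{q+2}e^{|u_j|^q}d\mu\le Ce^{-\kappa}.
\end{equation}
By \eqref{prof}, $|v-L|\le C\kappa$ on $G$, and $|v-L|\le C(\sigma+Y)$ on $U\setminus G$. These facts hold in both cases.

Now let $M\le C\tau$, so that $\tau\le\kappa\le C\tau$. Suppose that $\tau\to\infty$ along a subsequence. On $G$ we have $\big||u_j|^q-L\big|\le C\tau$. The integral of $e^{|u_j|^q}$ over $\{s<|u_j|^q\le s+1\}$ is at most $e\Phi(s)$, so \eqref{max} gives $\int_Ge^{|u_j|^q}d\mu\le C\tau e^{-\tau}\to0$. With \eqref{tail}, this contradicts Step 4. Hence $\tau$ is bounded and (A) holds.

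After passing to a subsequence, either Step 3 or Step 6 applies. In both cases $b+\kappa\le C\Theta$.

\emph{Step 7: the remaining estimates.} The difference of the two sides of \eqref{young} is at most $C(v-L)^2/L$ when $|v-L|\le L$. It is always at most $C(1+|v-L|)^{q+2}/L$. Using the first bound on $G$, and the second with \eqref{tail} on $U\setminus G$, we get
\[
\int_Ue^{|u_j|^q}d\mu\le e^{C\kappa^2/L}I(G)+I(U\setminus G)+C/L .
\]
Take $C_*$ large. For $\rho\ge\rho_*$, \eqref{near} gives $G\subset B_{\rho/2}(x)\subset B_\rho(x_0)$, and \eqref{mom} gives $I(U\setminus B_\rho(x_0))\le(\rho_*/\rho)^{c_1N}$. Together with \eqref{out}, this proves \eqref{upper}.

The first two terms of \eqref{def} are at most $C(b+\kappa)$. The third is at most $C(1+b)$. This follows from \eqref{D} and the bound
\[
|K(x-y)^*-K(x_0-y)^*|\le C\rho_*|y-x_0|^{-m-1}\qquad(|y-x_0|>\rho_*).
\]
The bound on $\dist(x_0,\partial\Omega)$ is trivial if $\beta>0$. If $\beta=0$, the exterior cone condition gives
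\[
b\ge\int_{\RR^n\setminus\Omega}|k|^q\ge-c\log\max\{\dist(x,\partial\Omega),\rho_0\}-C,
\]
and the bound follows because $b=o(L)$.

Finally assume (A). For each fixed $i$ we have $\mu(A_i)\asymp\mu(B_i)\ge ce^{-L}$ by \eqref{near}. By Chebyshev's inequality, $A_i'=A_i\cap\{Y\le C\}$ carries half of the measure of $A_i$, with $C$ independent of $i$. By \eqref{prof}, the sets $F_1=A_0'$ and $F_2=A_i'$, with $i$ large and fixed, satisfy \eqref{two} after removal of a null set.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
Suppose that $Q$ is admissible, $\cE(u_j)=1$ and $J(u_j)\to\infty$. By Corollary \ref{alt}, a subsequence satisfies \eqref{H} with $\alpha=a_1<\lambda$. Then (A) holds and $J(u_j)$ is bounded, a contradiction. This proves (i). Part (ii) and the necessity in (iii) are contained in Proposition \ref{div}.

For the sufficiency in (iii), let $\cE(u)=1$. Then $E(u)\le C$ and $T_\lambda(u)\le1$. Write $u=\phi+w$, with $\phi$ in the first eigenspace and $w$ orthogonal to it in $L^2$. The eigenspace is finite dimensional and consists of functions that are smooth on $\overline\Omega$ and vanish at $0$. Hence $|\phi(x)|\le C|x|$. Also $E(w)\le C$ and $T_\lambda(w)\le1$.

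Consider any sequence $w_j\rightharpoonup w_0$ of such functions. Then
\[
\limsup E(w_j)-E(w_0)\le1-T_\lambda(w_0)\le1 .
\]
If $w_0\ne0$, the last inequality is strict, and $\int e^{w_j^2}d\mu$ is bounded by Lemma \ref{lions}. If $w_0=0$, it is bounded by Proposition \ref{str}, since orthogonality excludes (B). Next fix $\delta>0$ with $(1+\delta)N<n$, which is possible because $\beta>0$. Lemma \ref{lions} for the weight $1$, in which the energy is $(N/n)E$, shows that $\int e^{(1+\delta)w_j^2}dx$ is bounded. Both integrals are therefore bounded uniformly in $u$.

Where $|x||w|\le1$, we have $u^2\le w^2+C$. Elsewhere
\[
|x|^{-\beta}e^{u^2}\le|w|^\beta e^{(|w|+C)^2}\le Ce^{(1+\delta)w^2}.
\]
Hence $J(u)\le C$.
\end{proof}

\section{Neck analysis and the nonexistence of extremals}

Let $v$ be as in Proposition \ref{str}. We move the origin to $x_0$, which leaves $\mu$ unchanged. Put $k(y)=K(-y)$, $B_\rho=B_\rho(0)$ and $d=\frac14\dist(0,\partial\Omega)$. The next lemma dilates the inner part of $v$ by a factor $\theta$ and leaves the outer part almost unchanged.

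\begin{lemma}[Changing the length of the neck]\label{surg}
Let $\rho_*\le\rho\le\rho_1/4$, $\rho_1\le\rho_2\le d/4$ and $0<\theta\le\rho_2/\rho_1$. Put
\begin{gather*}
Z_1=\{\rho_1/2<|y|<\rho_1\},\qquad Z_2=\{\rho_2<|y|<2\rho_2\},\qquad\delta=\int_{Z_1\cup Z_2}D(f,k).
\end{gather*}
There is $\tilde v\in X$ with the following properties.
\begin{enumerate}
\item[(i)] $N\log\frac{\rho_2}{\theta\rho_1}\le E(\tilde v)\le C\Theta+C\log\frac1{\theta\rho_*}$.
\item[(ii)] $\|\tilde v-v\|_s\le C_s\Theta^{1/p}\rho_2^{c_s}$ for every $s<\infty$.
\item[(iii)] The oscillation of $\tilde v(\theta y)-v(y)$ on $B_\rho$ is at most $C\Theta\rho/\rho_1$.
\item[(iv)] For $0\le a\le\lambda$ and measurable $F\subset B_\rho$,
\[
\int_{\theta F}e^{q\tilde v-(q-1)T_a(\tilde v)}d\mu\ge e^{-\omega}\int_Fe^{qv-(q-1)T_a(v)}d\mu,
\]
where $\omega=C\big(\delta+\Theta\rho/\rho_1+\Theta(\rho_2/d)^c\big)$.
\end{enumerate}
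\end{lemma}

\begin{proof}
Let $\hat f=f$ for $|y|\le\rho_1/2$ and for $|y|\ge2\rho_2$, and let $\hat f=k^*$ for $\rho_1\le|y|\le\rho_2$. If $m$ is even, put $\hat f=k^*$ on $Z_1\cup Z_2$ as well.

If $m$ is odd, we must keep the field curl-free. Both $f$ and the radial field $k^*$ are gradients, so $f-k^*=\nabla z_i$ on $Z_i$, with $z_i$ of mean zero. Put $\hat f=k^*+\nabla(\zeta_iz_i)$ on $Z_i$. Here $\zeta_i$ is a radial cutoff with $|\nabla\zeta_i|\le C/\rho_i$, equal to $0$ near $|y|=\rho_i$ and to $1$ near the other boundary sphere.

In both cases
\begin{equation}\label{glue}
\int_{Z_1\cup Z_2}D(\hat f,k)\le C\delta .
\end{equation}
To see this for odd $m$, rescale to $\rho_i=1$. By \eqref{D}, $D(\xi,k)\asymp\Psi(|\xi-k^*|)$ on $Z_i$, where $\Psi(t)=\int_0^ts(1+s)^{p-2}ds$ is convex and doubling. The pointwise bound $|z_i(y)|\le C\int_{Z_i}|y-y'|^{1-n}|\nabla z_i(y')|\,dy'$ and Jensen's inequality give $\int_{Z_i}\Psi(|z_i|)\le C\int_{Z_i}\Psi(|\nabla z_i|)$. This implies \eqref{glue}.

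Define
\[
\tilde f(y)=\begin{cases}\theta^{-m}\hat f(y/\theta),&|y|<\theta\rho_1,\\ k^*(y),&\theta\rho_1\le|y|\le\rho_2,\\ \hat f(y),&|y|>\rho_2 .\end{cases}
\]
Since $k^*$ is homogeneous of degree $-m$, the function $\tilde f$ equals $k^*$ near both interfaces. It is therefore curl-free when $m$ is odd. By \eqref{def} and \eqref{glue},
\[
\|\tilde f\|_{p,\infty}^p\le C\Theta,\qquad\|\tilde f\|_p^p\le C\Theta+C\log\frac1{\theta\rho_*}.
\]

The difference $h=\tilde f-f$ is supported in $\overline{B_{2\rho_2}}$. Let $\chi$ be a standard cutoff, equal to $1$ on $B_d$ and supported in $B_{2d}$, and set
\[
\tilde v=v+\chi\,(K*h)\in X .
\]
Then (ii) follows from \eqref{weak}. We have $P\tilde v=\tilde f+e$, where $e$ is supported in $B_{2d}\setminus B_d$ and $|e|\le Cd^{-n}\|h\|_1$. Thus $\|e\|_p\le C\Theta^{1/p}\rho_2/d$. Since $\int_{B_{2d}\setminus B_d}|f|^p\le C\Theta$, we obtain
\begin{equation}\label{corr}
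\big|E(\tilde v)-\|\tilde f\|_p^p\big|+|M(\tilde v)-M(v)|\le C\Theta(\rho_2/d)^c .
\end{equation}
This gives the upper bound in (i). The lower bound holds because $P\tilde v=k^*$ on the neck.

Let $f_0=f1_{B_{\rho_1/2}}$ and $y\in B_\rho$. For $|z|>\rho_1/2$ we have $|K(y-z)-k(z)|\le C\rho|z|^{m-n-1}$. Summing the weak $L^p$ bound over dyadic annuli gives
\begin{align*}
v(y)&=K*f_0(y)+\int_{|z|>\rho_1/2}k\cdot f+O(\Theta\rho/\rho_1),\\
\tilde v(\theta y)&=K*f_0(y)+\int_{|z|>\theta\rho_1/2}k\cdot\tilde f+O(\Theta\rho/\rho_1).
\end{align*}
This proves (iii). For $g$ supported in $B_1$ and $0<s<1$,
\[
\int_{|z|>s}\big(qk\cdot g-(q-1)|g|^p\big)=N\log\frac1s-\int_{s<|z|<1}D(g,k).
\]
Apply this to $(g,s)=(f,\rho_1/2)$ and to $(g,s)=(\tilde f,\theta\rho_1/2)$. The inner parts of $f$ and $\tilde f$ have the same $L^p$ norm. With \eqref{glue} and \eqref{corr}, we get
\[
q\tilde v(\theta y)-(q-1)T_a(\tilde v)\ge qv(y)-(q-1)T_a(v)-N\log\theta-\omega .
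\]
Since $\mu(\theta F)=\theta^N\mu(F)$ for every $F$, (iv) follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
Suppose that $\alpha_j\uparrow\lambda$ and that $S_j=S_{Q_{\alpha_j}}$ is attained at $u_j$, normalized by $\cE_j(u_j)=1$. By Theorem \ref{T1} and monotone convergence, $S_j<\infty$ and $S_j\to S_{Q_\lambda}=\infty$. By Corollary \ref{alt}, we may apply Proposition \ref{str}. Since $S_j\to\infty$, we are in case (B). Thus
\[
M\to\infty,\qquad M=o(L),\qquad\kappa=o(M),\qquad d\ge e^{-o(L)} .
\]

Take $\rho=R_{L/2}$ and write $I=I(B_\rho)$. The hypothesis $n\le2m$ means that $q-1\ge1$. Hence the last three terms of \eqref{upper} are $O(M/L)$. Since $S_j-\mu(\Omega)\ge1$, it follows that
\begin{equation}\label{n1}
S_j-\mu(\Omega)\le I\exp\Big(C\,\frac{\kappa^2+M}L\Big).
\end{equation}

Each of the intervals $[R_{2L/5},R_{L/3}]$ and $[R_{L/4},R_{L/5}]$ contains at least $cL$ disjoint intervals of the form $[s,2s]$. By \eqref{def} we can choose $\rho_1$ in the first and $\rho_2$ in the second so that $\delta\le CM/L$. Then $\omega\le CM/L$ in Lemma \ref{surg}.

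Keep $j$ fixed and let $\theta\to0$. Then $E(\tilde v)\to\infty$ while $M(\tilde v)$ stays bounded, so $\cE_j(\tilde v)-T_{\alpha_j}(\tilde v)\to0$ by \eqref{exp}. The integrand of $J_j(\tilde v)$ is at least $1$ everywhere. On $B_{\theta\rho}$ we use \eqref{young} and Lemma \ref{surg}(iv). This gives
\[
S_j-\mu(\Omega)\ge I\exp\Big((q-1)\big(L-T_{\alpha_j}(v)\big)-C\frac ML\Big).
\]
On the other hand $L=\cE_j(v)$, so \eqref{exp} gives
\[
L-T_{\alpha_j}(v)=\big(\lambda^2-a_2+o(1)\big)\frac{M^2}L .
\]
Comparison with \eqref{n1} yields $M^2\le C(\kappa^2+M)=o(M^2)$, a contradiction.
\end{proof}

\section{Existence of extremal functions}

We now shorten the neck of a concentrating sequence to a large fixed length. In the next statement $a_1$ and $a_2$ are the coefficients of $Q_j$.

\begin{proposition}\label{short}
Let the $Q_j$ be admissible, $\cE_j(u_j)=1$ and $J_j(u_j)\to\mu(\Omega)+\Sigma$. Suppose that Proposition \ref{str} applies to $u_j$ with alternative (A). Then $\int_\Omega|v|^qd\mu\ge c$.

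Moreover, there are arbitrarily large numbers $\ell$ for which, along a subsequence, one can find $\tilde v\in X$ with $\tilde L=\cE_j(\tilde v)\asymp\ell$ and
\begin{equation}\label{gain}
J_j(\tilde v)\ge\mu(\Omega)+\Sigma+\frac c\ell+\frac1{\tilde L^{q-1}}\int_\Omega|v|^qd\mu
-(q-1)(a_1^2-a_2)_+\frac{\Sigma M^2}{\tilde L}.
\end{equation}
The constants are independent of $\ell$ and $j$.
\end{proposition}

\begin{proof}
Let $0\le\zeta\le1$ be smooth and compactly supported in $B_1\setminus\{0\}$. By \eqref{D} and \eqref{def}, $q\int\zeta k\cdot Pv\ge\int\zeta|k|^q-C$. Fix $\zeta$ so that the right side is at least $1$. Integration by parts gives $\|v\|_1\ge c$, and hence the first assertion.

Let $\nu$ be a large integer. For large $j$, the sets
\[
\{R_{L-2\ell}<|y|<R_{L-3\ell}\}\cup\{R_{3\ell}<|y|<R_{2\ell}\},\qquad\ell=4^\nu,4^{\nu+1},\dots,4^{2\nu-1},
\]
are disjoint and lie in $\{\rho_*<|y|<1\}$. On one of them the integral of $D(f,k)$ is at most $C/\nu$, and along a subsequence the corresponding $\ell$ is fixed. Choose $Z_1$ in the first annulus and $Z_2$ in the second, with $\delta\le C/(\nu\ell)$. Apply Lemma \ref{surg} with
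\[
\rho=R_{L-\ell},\qquad\theta=R_\ell\,\rho_2/\rho_1 .
\]
Since $\Theta\le C$ and $d\ge c$, we have $\omega\le C/(\nu\ell)$. Since $\theta\rho_*\ge R_{7\ell}$, we have $E(\tilde v)\asymp\ell$. By \eqref{exp},
\[
T_{a_1}(v)=L+o(1),\qquad\tilde L=T_{a_1}(\tilde v)+(a_1^2-a_2)\frac{M^2}{\tilde L}+O(\ell^{-2}),
\]
where $o(1)$ refers to $j\to\infty$. By \eqref{upper}, $I(B_\rho)\ge\Sigma-Ce^{-c\ell}-o(1)$. Lemma \ref{surg}(iv) therefore gives
\begin{equation}\label{e1}
\int_{B_{\theta\rho}}e^{q\tilde v-(q-1)\tilde L}d\mu\ge\Sigma-(q-1)(a_1^2-a_2)_+\frac{\Sigma M^2}{\tilde L}-\frac C{\nu\ell}-o(1).
\end{equation}

By \eqref{two} and Lemma \ref{surg}(iii), we have $|\tilde v-\tilde L|\ge1$ throughout one of the sets $\theta F_1$, $\theta F_2$. On that set convexity gives
\[
|\tilde v|^q/\tilde L^{q-1}\ge q\tilde v-(q-1)\tilde L+c/\ell .
\]
That set contributes at least $c$ to the left side of \eqref{e1}, by \eqref{two} and Lemma \ref{surg}(iv). Hence the contribution of $B_{\theta\rho}$ to $J_j(\tilde v)$ exceeds the left side of \eqref{e1} by at least $c/\ell$.

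Outside $B_{\theta\rho}$ we use $e^a\ge1+a$. We have $\theta\rho\le R_{2\ell}$, and $v$ is bounded in every $L^s$ by \eqref{weak} and \eqref{def}. By Lemma \ref{surg}(ii), this region contributes at least
\[
\mu(\Omega)+\tilde L^{1-q}\int_\Omega|v|^qd\mu-Ce^{-c\ell}.
\]
Add the two contributions, and take first $\nu$ and then $j$ large. This proves \eqref{gain}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
If the theorem fails, there are admissible $Q_j$ for which $S_{Q_j}$ is not attained, and either $Q_j=Q$ is fixed and satisfies (a) or (b), or $Q_j'(0)\to0$. Apply Corollary \ref{alt} to a maximizing sequence for each $Q_j$. We can then choose $u_j$ with
\[
\cE_j(u_j)=1,\qquad M(u_j)\le1/j,\qquad J_j(u_j)\ge S_{Q_j}-1/j .
\]
Since $S_{Q_j}\ge S_1>\mu(\Omega)$, \eqref{H} holds, with $\alpha<\lambda$. Thus we are in case (A), and along a subsequence $S_{Q_j}\to\mu(\Omega)+\Sigma<\infty$.

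Consider the last term of \eqref{gain}. In case (b) it vanishes, and in case (c) it tends to zero as $j\to\infty$. In case (a) we have $q-1<1$, so for large $\ell$ it is smaller than the term before it. In all cases $J_j(\tilde v)>S_{Q_j}$ for large $j$, a contradiction.
\end{proof}

Corollary \ref{C1} now follows from Theorems \ref{T1}, \ref{T2} and \ref{T3}.

\section{The sharp threshold on balls}

Let $\Omega=B_R(0)$, $n=2m$, $p=q=r=2$ and $\beta=0$. We use the parameter $a=\alpha/\gamma\in[0,\lambda/\gamma)$. In this section $S(a)$, $\cE_a$ and $J_a$ refer to $Q(t)=1+\alpha t$. Thus
\[
\cE_a(v)=\frac{E(v)^2}{E(v)+a\|v\|_2^2},\qquad T_\alpha(v)=E(v)-a\|v\|_2^2 .
\]
Let $G_a$ be the Dirichlet Green function of $\mathcal A-a$, where $\mathcal A=\gamma^{-1}(-\Delta)^m$. Put
\[
H_a(x,y)=G_a(x,y)+n\log|x-y|,\qquad g(a)=\|G_a(0,\cdot)\|_2^2 .
\]

\begin{lemma}\label{green}
The function $H_a$ is continuous on $\Omega\times\Omega$, and $g$ is continuous and increasing. For $x\in\Omega$,
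\[
H_a(x,x)\le H_a(0,0),\qquad\|G_a(x,\cdot)\|_2^2\le g(a),\qquad\frac d{da}H_a(0,0)=g(a).
\]
\end{lemma}

\begin{proof}
Let $d_H$ be the hyperbolic distance in $\Omega$. Boggio's formula \cite[Lemma 2.27]{GGS} reads
\[
G_0(x,y)=n\int_1^{\coth(d_H(x,y)/2)}(t^2-1)^{m-1}t^{1-n}\,dt .
\]
Thus $G_0$ is a positive decreasing function of $d_H$, the function $H_0$ is continuous, and $H_0(x,x)=n\log(R^2-|x|^2)+{\rm const}$. The iterated kernels $G^{(i)}$ of $G_0$ are continuous for $i\ge2$, and
\[
G_a=G_0+\sum_{i\ge2}a^{i-1}G^{(i)},\qquad\|G_a(x,\cdot)\|_2^2=\sum_{i\ge2}(i-1)a^{i-2}G^{(i)}(x,x),
\]
with uniform convergence. It remains to show that $G^{(i)}(x,x)\le G^{(i)}(0,0)$.

We use the rearrangement theorem of Burchard and Schmuckenschl\"ager \cite{BS}. It concerns integrals over hyperbolic space of the form
\[
\int\prod_lf_l(y_l)\prod_{l<l'}F_{ll'}(d_H(y_l,y_{l'})),
\]
with $f_l\ge0$ vanishing at infinity and $F_{ll'}\ge0$ nonincreasing. Such an integral does not decrease when each $f_l$ is replaced by its symmetric decreasing rearrangement about a common point.

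Lebesgue measure has the radially decreasing density $c(R^2-|y|^2)^n$ with respect to hyperbolic volume. Hence the hyperbolic mean of $G^{(i)}(y,y)$ over a geodesic ball centered at $x$ is at most its mean over the ball of the same radius centered at $0$. Now let the radius tend to zero.
\end{proof}

Define
\begin{equation}\label{Lam}
\Lambda(a)=e^{c_*+H_a(0,0)},\qquad
c_*=\sup_h\Big(n\iint h(x)h(y)\log\frac1{|x-y|}\,dx\,dy-\int h\log h\Big),
\end{equation}
where $h$ ranges over compactly supported probability densities in $L^2(\RR^n)$. The expression in brackets is invariant under translations and dilations. Its supremum is finite, and is the best constant in the logarithmic Hardy--Littlewood--Sobolev inequality of Carlen and Loss \cite{CL} and Beckner \cite{Be}. By Lemma \ref{green}, $\Lambda'=g\Lambda$. The duality used in those papers identifies $|\Omega|+\Lambda$ as the concentration level.

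\begin{lemma}\label{level}
The function $\mathcal R(a)=(S(a)-|\Omega|)/\Lambda(a)$ is continuous and at least $1$. If $\mathcal R(a)>1$, then $S(a)$ is attained. If $a^2g(a)\Lambda(a)\le1$, then $\mathcal R(a)>1$.
\end{lemma}

\begin{proof}
Let $B\subset\Omega$ be a ball, $h\in L^2$ a probability density on $B$, and $v\in X$. By Jensen's inequality,
\begin{equation}\label{dual}
\log\int_Be^{2v-T_\alpha(v)}\ge\langle h,G_ah\rangle-\int h\log h-T_\alpha(v-G_ah),
\end{equation}
with equality when $h$ is proportional to $e^{2v}$.

Take densities $h_j$ that approach the supremum $c_*$, dilated so that their supports shrink to $0$. Put $v_j=G_ah_j$. Then $\|v_j\|_2^2\le g(a)$ and $E(v_j)\to\infty$. By \eqref{young}, \eqref{exp} and \eqref{dual},
\begin{equation}\label{lower}
\liminf J_a(v_j)\ge|\Omega|+\Lambda(a).
\end{equation}
Hence $\mathcal R\ge1$.

Conversely, let $a_j\to a$, $\cE_{a_j}(u_j)=1$, $M(u_j)\to0$ and $J_{a_j}(u_j)\to|\Omega|+\Sigma$ with $\Sigma>0$. Proposition \ref{str} applies with (A). The centers stay in a compact subset of $\Omega$, and $L=T_\alpha(v)+o(1)$. Take $B=B_{R_{L/2}}(x_0)$ and $h$ proportional to $e^{2v}$ on $B$. Then \eqref{upper}, \eqref{dual} and Lemma \ref{green} give
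\begin{equation}\label{sig}
\log\Sigma\le\log\Lambda(a)-T_\alpha(v-G_ah)+o(1).
\end{equation}
Thus $\Sigma\le\Lambda(a)$. Together with Corollary \ref{alt}, this shows that $S(a)$ is attained if $\mathcal R(a)>1$, and that $S$ is right-continuous. It is left-continuous by monotone convergence.

Finally, suppose that $a^2g(a)\Lambda(a)\le1$ and $\mathcal R(a)=1$. After normalization, the sequence in \eqref{lower} is of the kind just considered, with $\Sigma=\Lambda(a)$. By \eqref{sig}, $v-G_ah\to0$ in $L^2$, so $\|v\|_2^2\le g(a)+o(1)$. Inequality \eqref{gain} now reads
\[
J_a(\tilde v)\ge S(a)+\frac c\ell+\frac{\|v\|_2^2}{\tilde L}\Big(1-a^2\Lambda(a)\|v\|_2^2\Big).
\]
For large $j$ this exceeds $S(a)$, a contradiction.
\end{proof}

\begin{lemma}\label{mono}
If $a^2g(a)\Lambda(a)>1$ and $S(a)$ is attained, then $\mathcal R(a')>\mathcal R(a)$ for all $a'<a$ close to $a$.
\end{lemma}

\begin{proof}
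Let $w$ be an extremal with $\cE_a(w)=1$. Put $E=E(w)$, $W=\|w\|_2^2$, $g=g(a)$ and $\Sigma=S(a)-|\Omega|\ge\Lambda(a)$. Then $aW=E(E-1)$ and $1<E<2$. The Euler--Lagrange equation is
\[
(2E-1)\mathcal Aw-aw=\eta\,we^{w^2},\qquad\eta=E^2\Big/\int_\Omega w^2e^{w^2}dx .
\]
The derivative of $a'\mapsto J_{a'}(w)$ at $a$ equals $W/\eta$. Since $S(a')\ge J_{a'}(w)$ and $\Lambda'=g\Lambda$, it suffices to prove that $W<\eta g\Sigma$.

Suppose not. Then
\[
\eta\le\frac W{g\Sigma}\le a^2W\le2a(E-1),\qquad\text{so that}\qquad\bar a=\frac{a+\eta}{2E-1}\le a .
\]
The equation can be written as
\[
w=\frac\eta{2E-1}\,G_{\bar a}\big(w(e^{w^2}-1)\big).
\]
Minkowski's inequality, Lemma \ref{green} and the Cauchy--Schwarz inequality give
\begin{align*}
W&\le\frac{\eta^2g}{(2E-1)^2}\Big(\int_\Omega|w|(e^{w^2}-1)\Big)^2\\
&\le\frac{\eta^2g\Sigma}{(2E-1)^2}\int_\Omega w^2e^{w^2}=\frac{E^2}{(2E-1)^2}\,\eta g\Sigma<\eta g\Sigma .
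\end{align*}
This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T4}]
Suppose that $S(a)$ is attained, and let $0\le a'<a$. We show that $\mathcal R(a')>1$. If $a'^2g(a')\Lambda(a')\le1$, this is Lemma \ref{level}. Otherwise $s^2g(s)\Lambda(s)>1$ for all $s\in[a',a]$. By Lemma \ref{mono}, the maximum of $\mathcal R$ on $[a',a]$ exceeds $1$. At a maximum point $S$ is therefore attained, and Lemma \ref{mono} shows that this point must be $a'$. Thus $\mathcal R(a')>1$.

It follows that the parameters for which an extremal exists form an interval starting at $0$. In terms of $\alpha$, its right endpoint $\alpha^*$ is positive by Theorem \ref{T3} and less than $\lambda$ by Theorem \ref{T2}. For $\alpha>\alpha^*$, Lemma \ref{level} gives $\mathcal R(\alpha/\gamma)=1$, which is the stated formula.
\end{proof}

\end{document}
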